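\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ch}{ch}
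\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Smooth images of very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^{n+1}$ be a very general hypersurface of dimension $n\geq 3$ and degree $d$. We show that for $d\geq n+2$, every smooth positive-dimensional image of $X$ under a morphism is isomorphic to $X$ or to $\P^n$. In every degree $d$, a finite morphism from $X$ onto a smooth variety other than $\P^n$ has degree at most $(n+1)(2n-1)^n$. This proves a conjecture of Lee, Luo and Zhang, with the optimal constant whenever $X$ is not Fano.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$. By a \textit{smooth image} of a projective variety $X$ we mean a smooth projective variety $Y$ of positive dimension, together with a surjective morphism $f\colon X\to Y$ which is not an isomorphism. If $X$ has Picard rank $1$, then $f$ is finite.

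Linear projection maps every $n$-dimensional projective variety onto $\P^n$, and one can ask whether there are other smooth images. There are none when $X$ is a projective space \cite{La84}, a quadric of dimension at least $3$ \cite{PS}, or any rational homogeneous space of Picard rank $1$ \cite{HM99}. Special hypersurfaces do have other images.

\begin{example}
Let $g_0,\dots,g_{n+1}$ be general forms of degree $m\geq 2$ on $\P^{n+1}$. The hypersurface $\{\sum g_i^2=0\}$ is smooth, and $[g_0:\dots:g_{n+1}]$ maps it onto a smooth quadric.
\end{example}

For very general hypersurfaces the question was studied by Amerik \cite{Am98}, mainly in dimensions $2$ and $3$. Lee, Luo and Zhang conjecture \cite[Conjecture 1.1]{LLZ} that for a very general hypersurface $X\subset\P^{n+1}$ with $\Pic X=\Z$, there is a constant depending only on discrete invariants of $X$ such that $Y\cong\P^n$ whenever $\deg f$ is at least this constant. This is known for $n\leq3$ \cite{Am97,Am98,KT}, where the threefold case rests on the classification of Fano threefolds. In higher dimensions, Lee, Luo and Zhang prove that $Y$ is Fano when $\deg f$ is large, bound $\deg f$ when it is prime, and obtain $Y\cong\P^n$ under further hypotheses on $f$. Our main result is the following.

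\begin{theorem}\label{main}
Let $X\subset\P^{n+1}$ be a very general hypersurface of degree $d$ with $n\geq3$, and let $f\colon X\to Y$ be a smooth image. Then $Y$ is a Fano manifold of Picard rank $1$, and $Y\cong\P^n$ in each of the following cases:
\begin{enumerate}[(a)]
\item $d\geq n+2$;
\item $n=3$;
\item $Y$ is covered by lines, that is, by rational curves of degree $1$ with respect to the ample generator of $\Pic Y$;
\item $\deg f>(n+1)(2n-1)^n$.
\end{enumerate}
\end{theorem}

Part (d) proves the conjecture, with a constant that depends only on $n$. By part (a), no hypothesis on $\deg f$ is needed for Calabi--Yau hypersurfaces or for hypersurfaces of general type. We do not prove the same for Fano hypersurfaces of dimension at least $4$. The case that remains is described at the end of the paper.

The proof begins with the trace map on differential forms, used as in Amerik \cite{Am97} and in the work of Kawakami and Totaro on Bott vanishing \cite{KT}. We deduce that $Y$ is rigid, so that all hypersurfaces near $X$ map to the same $Y$. The tangent bundle of the universal hypersurface is globally generated after twisting by $\cO(1)$, a fact exploited by Ein and Voisin \cite{Ein,Vo96}. We transfer this positivity to families of minimal rational curves on $Y$. When these curves move through a general point, we use semipositivity of direct images. When they have trivial normal bundle, we also study the discriminant of the web they form, which was introduced by Hwang and Mok \cite{HM03}. A dimension count bounds $d$, and Riemann--Roch settles a few cases of small dimension.

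By \cite{La84,PS} we may assume $d\geq3$, and we do so from now on.

\section{Preliminaries}

Write $P=\P^{n+1}$ for the space of lines in a vector space $V$. Let $S=\C[x_0,\dots,x_{n+1}]$, let $X=\{F=0\}$ be smooth, and let $H$ be the hyperplane class. Put $F_i=\partial_iF$ and $J=(F_0,\dots,F_{n+1})$. We often omit pullbacks of divisor classes and bundles from the notation. Macaulay's theorem \cite[Chapter 6]{Vo03} gives:
\begin{equation}\label{mac}
\text{if } g\in S_a,\quad gS_d\subset J\quad\text{and}\quad a+d\leq(n+2)(d-2),\quad\text{then } g\in J.
\end{equation}

Let $\epsilon\in H^1(X,T_X(-d))$ be the class of the normal bundle sequence. Since $n\geq3$, multiplication by $\epsilon$ gives isomorphisms $(S/J)_{k+d}\cong H^1(X,T_X(k))$ for all $k$. Up to sign, the Kodaira--Spencer class of $G\in S_d$ is $G\epsilon$.

Define a vector bundle on $P$ by
\[
\cT=\ker\big(V\otimes\cO(1)\oplus S_d\otimes\cO\longrightarrow\cO(d)\big),\qquad (w,G)\longmapsto w(F)+G.
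\]
Its restriction to $X$ is the tangent bundle of the affine cone over the universal hypersurface. There are exact sequences
\[
0\to\widehat T_X\to\cT|_X\to S_d\otimes\cO_X\to0,\qquad 0\to\cO_X\to\widehat T_X\to T_X\to0 .
\]
The bundle $\cT$ is an extension of $V\otimes\cO(1)$ by the kernel of $S_d\otimes\cO\to\cO(d)$, so it is $1$-regular. It therefore has a linear resolution \cite[Proposition 1.8.8]{La04}
\begin{equation}\label{res}
W_2\otimes\cO(-3)\to W_1\otimes\cO(-2)\to W_0\otimes\cO(-1)\to\cT\to0,\qquad W_0=H^0(P,\cT(1)).
\end{equation}

We use two general theorems. The second is the semipositivity of direct images, twisted by a $\Q$-divisor on the base. One reduces it to the case $c=0$ with connected fibers by a finite base change.

\begin{theorem}\cite[Corollary 0.4]{CMSB}\label{cmsb}
A uniruled projective manifold of dimension $k$ on which every rational curve through a general point has anticanonical degree at least $k+1$ is isomorphic to $\P^k$.
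\end{theorem}

\begin{theorem}\cite{PT}\label{semipos}
Let $\pi\colon\Sigma\to B$ be a surjective morphism from a smooth projective surface to a smooth curve. Let $L$ be a line bundle with $L\equiv\Delta+c\,\pi^*(\mathrm{point})$, where $c\in\Q$ and $\Delta$ is an effective $\Q$-divisor whose restriction to a general fiber has coefficients less than $1$. Then every quotient bundle of $\pi_*(\omega_{\Sigma/B}\otimes L)$ has slope at least $c$.
\end{theorem}

Next we recall some facts on rational curves \cite{Ko,Hw}. Let $Y\not\cong\P^n$ be a Fano $n$-fold of Picard rank $1$. Let $p+2$ be the least anticanonical degree of a free rational curve on $Y$, and fix an irreducible family $\cK$ of such curves, of maximal dimension. A general member $\ell\colon\P^1\to Y$ is \textit{standard}, meaning that it is an immersion and
\[
\ell^*T_Y\cong\cO(2)\oplus\cO(1)^p\oplus\cO^q,\qquad q=n-1-p .
\]
By Theorem \ref{cmsb}, $q\geq1$. For $y\in\ell$, let $T^+\subset T_yY$ be the fiber of the positive part. Its annihilator consists of the values at $y$ of sections of $\ell^*\Omega_Y$. Evaluation maps of free curves are smooth. Hence a general $\ell$ avoids any given subset of codimension $2$, and is transverse to any given morphism from a smooth variety. We put $\xi=-K_Y/(p+2)$, so that $\xi\cdot\ell=1$.

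For general $y\in Y$, let $\cK_y$ be a component of the normalized family of members of $\cK$ through $y$. It is smooth and projective of dimension $p$, and all its members are free. The universal family $\pi\colon\cU_y\to\cK_y$ is a $\P^1$-bundle with a section $E$ which is contracted to $y$. The class $u=-E|_E$ is the pullback of $\cO(1)$ under the tangent map $\cK_y\to\P(T_yY)$. This map is a finite morphism \cite{Ke}, and it is an immersion exactly at the standard curves. On $\cU_y$ we have $\xi\equiv E+u$ and $K_{\cU_y/\cK_y}=-2E-u$.

\section{Rigidity of the image}

Let $f\colon X\to Y$ be as in Theorem \ref{main}. Define $j$ by $f^*(-K_Y)=jH$. The Jacobian determinant of $f$ is a form $R$ of degree
\[
r=d-n-2+j .
\]
We have $r\geq1$. Otherwise $f$ would be \'etale, hence Galois because $X$ is simply connected, and $X$ has no nontrivial automorphisms \cite{MM}.

Let $\adj\colon f^*T_Y\to T_X(r)$ be the adjugate of $df$, so that both composites of $\adj$ with $df$ are multiplication by $R$. Let $\tr\colon f_*\cO_X(r)=f_*\omega_{X/Y}\to\cO_Y$ be the trace, normalized so that $\tr R=1$. Then
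\[
\Tr=\tr\circ\, df\colon f_*(T_X(r))\to T_Y
\]
is a surjection split by $\adj$. Dually there is a trace $f_*\Omega_X\to\Omega_Y$, which is the average over the fiber wherever $f$ is \'etale.

\begin{proposition}\label{rigid}
\begin{enumerate}[(a)]
\item $df(G\epsilon)=0$ in $H^1(X,f^*T_Y)$ for every $G\in S_d$.
\item $H^1(Y,T_Y\otimes A^{-1})=0$ for every line bundle $A$ with $f^*A=\cO(a)$ and $a\leq r$.
\item There is a ball $U\subset S_d$ around $F$ such that $f$ extends to a holomorphic map $\mathbf f\colon\cX_U\to Y$ from the universal hypersurface over $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
The triples $(F,Y,f)$ are parametrized by countably many families over smooth varieties. A very general $F$ is a regular value of the maps from all these varieties to $S_d$. So $f$ extends to a map $\cX_U\to\mathcal Y$ of smooth families over a ball $U$. If $\theta\colon S_d\to H^1(Y,T_Y)$ is the Kodaira--Spencer map of $\mathcal Y$, then $df(G\epsilon)=f^*\theta(G)$. Hence
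\[
\Tr(gG\epsilon)=\tr(g)\,\theta(G)\qquad\text{for } g\in S_r,\ G\in S_d .
\]
Suppose that $\lambda\circ\theta\neq0$ for some linear functional $\lambda$. Then $h\mapsto\lambda\Tr(h\epsilon)$ is a functional on $S_{r+d}$ whose associated bilinear form on $S_r\times S_d$ has rank one. Since $r,d\geq1$, this functional is evaluation at a nonzero vector of $V$. It vanishes on $J_{r+d}$, which contradicts the smoothness of $X$. This proves (a).

The map $\Tr$ sends $H^1(X,T_X(r-a))=S_{d+r-a}\,\epsilon$ onto $H^1(Y,T_Y\otimes A^{-1})$, and it factors through $df$. So (b) follows from (a). In particular $H^1(Y,T_Y)=0$, and $\mathcal Y$ is a trivial family after shrinking $U$.
\end{proof}

The differential of $\mathbf f$ along $X$ is a homomorphism
\[
\psi\colon\cT|_X\to f^*T_Y
\]
which extends $df$.

\begin{lemma}\label{Rbound}
We have $RS_d\subset J$ and $j\geq n+1$. In particular $Y$ is Fano. More generally, if $\adj\circ\psi$ vanishes along an effective divisor in $|aH|$, then $j-a\geq n+1$.
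\end{lemma}

\begin{proof}
Let $A$ be the equation of the divisor, allowing $A=1$. Then $A$ divides $R$ on $X$. The map $(\adj\circ\psi)/A$ extends multiplication by $R/A$ from $T_X$ to $\cT|_X$. Therefore $(R/A)S_d\,\epsilon=0$, that is, $(R/A)S_d\subset J$. If $r-a\leq d-2$, then \eqref{mac} gives $R/A\in J_{r-a}=0$, which is absurd. So $r-a\geq d-1$.
\end{proof}

The next lemma refines \cite[Corollary 2.2]{Am98}.

\begin{lemma}\label{cohomology}
The ring $H^*(Y,\Q)$ is generated by $K_Y$. If $n=4$, then $5$ divides $dj$.
\end{lemma}

\begin{proof}
The map $f^*$ is injective on rational cohomology. If its image contains a nonzero primitive class, then it contains one of type $(n-b,b)$ with $b\leq n/2$. By Proposition \ref{rigid}(a), this class is killed by all Kodaira--Spencer classes. In Griffiths' description \cite[Chapter 6]{Vo03}, it is a nonzero element of $(S/J)_{(b+1)d-n-2}$ killed by $S_d$. This contradicts \eqref{mac}.

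Let $n=4$. Since $Y$ has the Hodge numbers of $\P^4$, we have $c_4=5$ and $c_1c_3=50$ \cite{LW}. Put $N=c_1^4$ and $M=c_1^2c_2$, so that $c_2^2=M^2/N$. The Riemann--Roch formula for $\chi(\cO_Y)=1$ becomes
\[
(3M+2N)^2=7N^2+2025N .
\]
Since $7$ is not a square modulo $5$, the prime $5$ divides $N$. Finally $N\deg f=dj^4$.
\end{proof}

\begin{corollary}\label{three}
If $n=3$, then $Y\cong\P^3$.
\end{corollary}

\begin{proof}
The Fano threefolds with $b_2=1$ and $b_3=0$ are $\P^3$, the quadric, $V_5$ and the varieties $V_{22}$ \cite{IP}. In the last three cases, Riemann--Roch gives respectively
\[
\chi(T_Y(-2))=-1,\qquad\chi(T_Y(-1))=-3,\qquad\chi(T_Y)=-6 .
\]
Each of these bundles is $\Omega_Y^2(1)$. Its $H^2$ and $H^3$ vanish by the Akizuki--Nakano theorem, so its $H^1$ does not. Write $f^*\cO_Y(1)=\cO(m)$. Since $j\geq4$, we have $m\geq2$. So $r\geq2m$ for the quadric and $r\geq m$ for $V_5$. In each case this contradicts Proposition \ref{rigid}(b).
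\end{proof}

For the rest of the paper we assume that $n\geq4$ and $Y\not\cong\P^n$. We set
\[
t=j-n\geq1,\qquad\rho=\frac{p+2}{j}<1 .
\]
Thus $H\equiv\rho f^*\xi$. We call a member $\ell$ of $\cK$ \textit{good} if it is standard and transverse to $f$. For such a curve, $C=\P^1\times_YX$ is a smooth, possibly disconnected curve, with a finite map $\varphi\colon C\to\P^1$. It is immersed in $X$ with normal bundle $\varphi^*(\cO(1)^p\oplus\cO^q)$. On each component of $C$ we have $H\equiv\rho\,\varphi^*\cO(1)$.

\section{Bounding the degree of the hypersurface}

In this section we write $s_k=\dim S_k$.

\begin{proposition}\label{count}
Suppose that $d\geq4$ and $t\leq n$. Suppose also that $q\geq2$ or $d\geq n+2$. Then
\[
s_d-s_{d-2}\leq 6s_t-s_{t-1}+n^2-3 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{Rbound} and \eqref{mac}, we have $R\in J$. So $R=v(F)$ for some $v\in V\otimes S_{t-1}$. The map $\cT|_X\to T_X(r)$ given by $(w,G)\mapsto Rw+Gv$ agrees with $\adj\circ\psi$ on $\widehat T_X$. Their difference is therefore given by a linear map $G\mapsto b_G$ from $S_d$ to $H^0(T_X(r))$.

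On the scheme $\{R=0\}\subset X$ the field $v$ is tangent to $X$, and we put $\bar v=df(v)$ there. Applying $df$ to the two maps above gives
\begin{equation}\label{Gv}
G\bar v=df(b_G)\quad\text{on }\{R=0\}.
\end{equation}
Every divisor on $X$ is cut out by a form, so the annihilator of $\bar v$ is generated by a factor $A$ of $R$.

We claim that $\deg A\geq2$. Otherwise a nonzero linear form $A'$ kills $\bar v$. Then
\[
\Phi\colon V\otimes\cO_X\to f^*T_Y,\qquad w\mapsto A'\,df(Rw-w(F)v)/R
\]
is regular, and it equals $A'df$ on $\widehat T_X(-1)$. Let $\ell$ be general and let $C_0$ be a component of $C$. For nonzero $\alpha\in H^0(\ell^*\Omega_Y)$, the composite $\alpha\circ\Phi|_{C_0}$ is a nonzero constant linear form on $V$. At every point $x\in C_0$ with $A'(x)=0$, it is proportional to $dF(x)$. This is impossible if $q\geq2$.

If $d\geq n+2$, then the lines on $X$ sweep out a locus of dimension at most $n-2$. The integral hypersurface $X'=X\cap\{A'=0\}$ is thus not covered by lines, and its Gauss map is injective on a dense open set. The curve $C_0$ meets $X'$ transversally inside this open set, so all the intersection points have the same image in $X$. The image of $C_0$ then has a point whose multiplicity equals its degree, so it is a line. But lines do not cover $X$. This proves the claim.

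Choose general coordinates, and let
\[
\Pi=X\cap\{F_4=\dots=F_{n+1}=0\}.
\]
Apply Kleiman's transversality theorem to the Gauss map of $X$. We find that $\Pi$ is a smooth surface, and that it meets the components of $\{R=0\}$ in reduced curves without common components. The $n-2$ constant fields $\partial_4,\dots,\partial_{n+1}$ are tangent to $X$ along $\Pi$.

The $F_i$ form a regular sequence. So every section of $T_X(r)$ has the form
\[
\sum_{a<b}g_{ab}(F_a\partial_b-F_b\partial_a),\qquad g_{ab}\in S_t .
\]
Its restriction to $\Pi$ modulo $\partial_4,\dots,\partial_{n+1}$ depends only on the six forms $g_{ab}$ with $a<b\leq3$. By Euler's relation, this restriction is zero for the bivectors $g\,\partial_0\wedge\sum_{a\leq3}x_a\partial_a$ with $g\in S_{t-1}$. So these restrictions span a space of dimension at most $6s_t-s_{t-1}$.

Suppose that this restriction of $b_G$ is zero. Consider a component of $\{R=0\}$, with multiplicity $k$ in $R$ and multiplicity $k'>0$ in $A$. At a general point of it, $f$ has the form $(z_1^{k+1},z_2,\dots,z_n)$. The image of $df$ modulo $R$ is then free of rank $n-1$ over $\cO/(z_1^k)$, and $\bar v$ is $z_1^{k-k'}$ times a basis vector. This vector and the images of $n-2$ general tangent vectors form a basis.

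The variety of pairs consisting of a point of the component and an $(n-2)$-dimensional subspace of $V$ tangent to $X$ at that point is irreducible. Hence the last statement applies to $\partial_4,\dots,\partial_{n+1}$ at all generic points of the intersection with $\Pi$. Now \eqref{Gv} shows that $G$ vanishes there to order at least $k'$.

It follows that $G$ lies in the complete intersection ideal $(A,F,F_4,\dots,F_{n+1})$. In degree $d$, this ideal has codimension at least $s_d-s_{d-2}-1-(n-2)(n+2)$. Comparing the two bounds proves the proposition.
\end{proof}

\begin{corollary}\label{numerics}
If $d\geq n+2$, then $t\geq n$. If $q\geq2$, then none of the following occurs:
\[
d\geq4,\ t=1;\qquad d\geq5,\ t\leq2;\qquad d\geq5,\ t\leq3,\ n\geq7 .
\]
\end{corollary}

\begin{proof}
In Proposition \ref{count}, the left side increases with $d$ and the right side increases with $t$. For $d=n+2$ and $t=n-1$ we have
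\[
s_{n+2}-s_n-6s_{n-1}+s_{n-2}=\frac{n^2-n+6}{2n(n+2)}\binom{2n}{n-1}>\frac13\binom{2n}{n-1}>n^2-3 .
\]
Next, $s_4-s_2=\binom{n+4}4+\binom{n+3}3>n^2+6n+8$, which handles $t=1$. Finally,
\[
s_5-s_3=\frac{(n+1)(n+10)}{20}\,s_3 .
\]
This exceeds $6s_2+n^2$ for $n\geq4$, and it exceeds $6s_3+n^2$ for $n\geq7$.
\end{proof}

\section{Families of rational curves}

\begin{lemma}\label{extension}
Suppose that $\rho\leq1/2$. Let $\ell$ be good, let $y\in\ell$ lie outside the branch locus of $f$, and put $Z=\varphi^{-1}(y)\subset C$. Let $\beta\in\Omega_{Y,y}$ be a cotangent vector. Suppose that for every $w\in W_0$, the section $\beta(\psi(w))$ of $\cO_Z(1)$ extends to a section of $\cO_C(1)$. Then $\beta$ vanishes on $T^+$.
\end{lemma}

\begin{proof}
The extensions are unique, because $H-Z$ has negative degree on each component of $C$. Together they form a section of $W_0^*\otimes\cO_C(1)$. Consider the dual of \eqref{res}:
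\[
0\to\cT^*\to W_0^*\otimes\cO(1)\to W_1^*\otimes\cO(2)\to W_2^*\otimes\cO(3).
\]
The image $\eta$ of our section in $W_1^*\otimes\cO_C(2)$ vanishes on $Z$. We claim that $\eta=0$. This is clear for $\rho<1/2$, since then $2H-Z$ has negative degree on each component.

Suppose that $\rho=1/2$ and that $\eta\neq0$ on a component $C_0$. There $\eta$ is a multiple of a constant vector $\eta_0\in W_1^*$. This vector lies in the kernel of $W_1^*\otimes\cO\to W_2^*\otimes\cO(1)$ along $C_0$, and hence along its linear span $\Lambda$. It therefore gives a nonzero class in $H^1(\Lambda,\cT^*(-2))$. By the definition of $\cT$, this group vanishes if $\dim\Lambda\geq3$. So $C_0$ maps into a plane, and
\[
N_{C_0/P}=N_{C_0/\P^2}\oplus\cO(1)^{n-1}.
\]
This bundle has $\varphi^*\cO(1)^p$ as a subbundle, where $\varphi^*\cO(1)\equiv2H$. Also $p\geq1$, since $2p+4=j\geq5$. It follows that $p=1$ and $N_{C_0/\P^2}\equiv2H$. Adjunction in $\P^2$ and in $X$ gives $-H\equiv K_{C_0}\equiv(d-n)H$. Thus $j=6$, and $(n,d)$ is $(4,3)$ or $(5,4)$. The first case is excluded by Lemma \ref{cohomology}, and the second by Corollary \ref{numerics}. This proves the claim.

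So $\psi^*\beta$ extends from $Z$ to a section of $\cT^*|_C$. Its value on the Euler field is locally constant and vanishes on $Z$. It therefore induces a section of $\Omega_X|_C$. The trace of this section is a section of $\ell^*\Omega_Y$ with value $\beta$ at $y$.
\end{proof}

\begin{proposition}\label{positivity}
Suppose that $\rho\leq1/2$. Let $\pi\colon\Sigma\to B$ be a smooth projective surface fibered over a curve, with a section $E$. Let $g\colon\Sigma\to Y$ map the general fiber as a good curve, and assume that $g(E)$ is not contained in the branch locus of $f$. Let $\cE$ be the image of the residue map
\[
\pi_*\big(\omega_{\Sigma/B}(E)\otimes g^*T_Y\big)\to g^*T_Y|_E ,
\]
and put $\delta=\xi\cdot E-E^2$. Then $\cE$ has a subsheaf $\cE'$ of the same rank, all of whose quotients have slope at least $-\rho\delta$.

Moreover, suppose that the normalization of $\Sigma\times_YX$ is \'etale over a point of $E$. Then near that point $\cE'$ lies in the sum of the images of $\psi$ on the sheets.
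\end{proposition}

\begin{proof}
We can write $\xi\equiv E+\delta\,\pi^*(\mathrm{point})-M$, where the $\Q$-divisor $M$ is supported on fiber components disjoint from $E$. Since $\xi$ is nef, $M$ has nonpositive degree on these components. Their intersection form is negative definite, so $M$ is effective.

Let $\Sigma'$ be the minimal resolution of the normalization of $\Sigma\times_YX$, with maps $\gamma\colon\Sigma'\to\Sigma$ and $\pi'\colon\Sigma'\to B$. Then
\[
\gamma^*E-H\equiv\gamma^*\big((1-\rho)E+\rho M\big)-\rho\delta\,\pi'^*(\mathrm{point}).
\]
By Theorem \ref{semipos}, all quotients of $\mathcal G=\pi'_*\omega_{\Sigma'/B}(\gamma^*E-H)$ have slope at least $-\rho\delta$.

Multiplication by $\psi(w)$, followed by the trace $\gamma_*\omega_{\Sigma'}\to\omega_\Sigma$ and by the residue, defines a map $\mathcal G\otimes W_0\to\cE$. Let $\cE'$ be its image. On a general fiber the map is
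\[
\omega\otimes w\longmapsto\sum_{x\in Z}\operatorname{res}_x(\omega)\,\psi(w)(x),\qquad\omega\in H^0(C,K_C+Z-H).
\]
This formula proves the last assertion. By Serre duality, a covector $\beta$ annihilates the image exactly when it satisfies the hypothesis of Lemma \ref{extension}. So the general fiber of $\cE'$ is $T^+$, which is also the general fiber of $\cE$.
\end{proof}

\begin{proposition}\label{ppositive}
If $p\geq1$, then $\rho>1/2$.
\end{proposition}

\begin{proof}
Assume that $\rho\leq1/2$, and let $y$ be general. Let $\cJ$ be the dual of the bundle of first jets of $\cO(u)$ on $\cK_y$. It sits in an exact sequence
\[
0\to\cO(-u)\to\cJ\to T_{\cK_y}(-u)\to0 .
\]
The bundle $\pi_*(T_Y(-E))$ parametrizes the deformations of maps $\P^1\to Y$ that fix $y$. After twisting by $-u$, the residue map is the derivative of the velocity at $y$. So it factors as a surjection onto $\cJ$, followed by the differential $\cJ\to T_yY\otimes\cO$ of the cone over the tangent map. The latter is generically injective.

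Apply Proposition \ref{positivity} to a curve $B$ through a general point of $\cK_y$. We have $\cE\cong\cJ|_B$ and $\delta=u\cdot B$. So all quotients of $\cJ|_B$ have slope at least $-\rho\,u\cdot B$, and $T_{\cK_y}|_B$ is ample. Then $\cK_y$ is uniruled \cite{MiMo}, and Theorem \ref{cmsb} gives $\cK_y\cong\P^p$.

Write $u=kh$, where $h$ is the hyperplane class of $\P^p$. Then $\cJ\cong\cO(1-k)^{p+1}$, so $1-k\geq-\rho k$. Hence either $k=1$, or $k=2$ and $\rho=1/2$.

Suppose that $k=1$. The tangent map is a linear embedding, so all members of $\cK_y$ are standard and $T^+$ is a fixed subspace of $T_yY$. A nonzero covector vanishing on $T^+$ then extends to a section of $\Omega_Y$ over $\cU_y$. It pulls back to a nonzero section of $\Omega_X$ over a resolution $\cU'$ of a component of $\cU_y\times_YX$. On $\cU'$ the class $H$ is nef and big, and $\dim\cU'\geq2$. So $H^1(\cU',-dH)=0$, and the section lifts to $\Omega_P\subset\cO(-1)^{n+2}$. This is impossible.

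So $k=2$, $\rho=1/2$ and $t=p-q+3$, for every general $y$. We exclude this in three steps.

\textit{Step 1: $p\leq q$.} By Lemma \ref{cohomology}, we have $\ch(T_Y)=g(\xi)$ for a polynomial $g$. As in \cite{AC}, we apply Grothendieck--Riemann--Roch to
\[
T_{\cK_y}=\pi_*\big(T_Y(-E)\big)\big/\pi_*\big(T_{\cU_y/\cK_y}(-E)\big).
\]
This gives $\ch(T_{\cK_y})+1+e^u=(g(u)-n)/(1-e^{-u})$. Hence
\begin{equation}\label{chY}
\ch(T_Y)=n-1+e^\xi+(p+1)(e^{\xi/2}-e^{-\xi/2})\pmod{\xi^{p+2}}.
\end{equation}
Suppose that $p>q$. For general $y$ and $y'$, put $\Delta=\cU_y\times_Y\cU_{y'}$. It is nonempty by Lemma \ref{cohomology}. By generic smoothness, applied to the space of chains of two free curves with marked end points, it is smooth of dimension $p-q+1\geq2$.

The variety $\Delta$ misses both contracted sections, so on $\Delta$ both classes $u$ are numerically equivalent to $\xi$. Since $\xi+u$ is ample on $\cU_y$, the class $\xi$ is ample on $\Delta$. From $T_\Delta=T_{\cU_y}+T_{\cU_{y'}}-T_Y$ and \eqref{chY} we find
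\[
c_1(\Delta)\equiv\xi,\qquad c_2(\Delta)\equiv-\frac{p+1}{4}\,\xi^2 .
\]
But a Fano manifold of dimension $a\geq2$ satisfies $c_2c_1^{a-2}\geq0$ \cite[Corollary 1.5]{Ou}. This contradiction shows that $p\leq q$.

\textit{Step 2: $d\geq q+2$.} For general $y$, the variety $\cU'=\cU_y\times_YX$ is smooth. We keep the name $E$ for the preimage of $E$, which is a disjoint union of copies of $\P^p$. Then $H\equiv\frac12E+h$, and
\[
K_{\cU'}=K_{\cU_y}+rH\equiv(d-q-2)H+\frac{p-1}{2}E .
\]
Put $L=H-E-h\equiv-\frac12E$. By relative duality, $\cJ^*=\cO(1)^{p+1}$ is a subbundle of $R^1\pi_*(\Omega_Y(-E))$. A nonzero section of $\cJ^*(-1)$ therefore gives a class in $H^1(\cU_y,\Omega_Y(-E-h))$. On a general fiber, this class is the coboundary of a covector $\beta$ which does not vanish on $T^+$. By Lemma \ref{extension}, its pairing with some $\psi(w)$ is nonzero. So $H^1(\cU',L)\neq0$.

For $i\geq1$, the bundle $(L+iE)|_E=\cO(1-2i)$ has no sections. Hence $H^1(\cU',L+iE)\neq0$ for all $i\geq0$. For $i=\lceil p/2\rceil$ we have
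\[
L+iE\equiv K_{\cU'}+(q+2-d)H+(i-p/2)E,\qquad0\leq i-p/2<1 .
\]
The Kawamata--Viehweg vanishing theorem now forces $d\geq q+2$.

\textit{Step 3.} Since $n\geq4$, Step 1 gives $q\geq2$ and $t\leq3$. If $q\geq3$, then $d\geq5$, and either $t\leq2$ or $n=2q+1\geq7$. If $(p,q)=(1,2)$, then $n=4$, $j=6$ and $t=2$, and Lemma \ref{cohomology} gives $d\geq5$. Both cases contradict Corollary \ref{numerics}.

There remains the case $(p,q)=(2,2)$, with $n=5$. Here \eqref{chY} gives $c_1=4\xi$, $c_2=\frac{15}2\xi^2$ and $c_3=\frac{37}4\xi^3$, and we have $c_1c_4=90$ by \cite{LW}. Riemann--Roch says that
\[
1440=-c_1^3c_2+3c_1c_2^2+c_1^2c_3-c_1c_4=343\,\xi^5-90 .
\]
So $c_1^5=4^5\cdot1530/343$ is not an integer, which is absurd.
\end{proof}

\section{Curves with trivial normal bundle}

In this section we assume that $p=0$, so $\rho=2/j<1/2$, and we derive a contradiction.

The universal family $\cU$ of free curves in $\cK$ is \'etale over $Y$. Let $Y^\natural\to Y$ be the normalization of $Y$ in the function field of $\cU$, and let $N$ be its degree. Then $\cU$ is open in $Y^\natural$, and its fibers are the general leaves of a foliation on $Y^\natural$. A divisor outside $\cU$ misses the general leaf, so it is invariant under the foliation. In particular, every ramification divisor is invariant.

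We have $N\geq2$, since otherwise some divisor on $Y$ would miss a general $\ell$. As $Y$ is simply connected, $Y^\natural\to Y$ has a nonzero reduced branch divisor $D$. Put $k=D\cdot\ell$. The preimage of a general $\ell$ is a branched cover of $\P^1$, so $k\geq2$.

We replace $F$ by a general point of $U$. This changes neither $Y$ nor $j$. Let $D_0$ be a component of $D$, with local equation $s$. At a general point of each component of $f^{-1}(D_0)$, there are then local coordinates on $\cX_U$ in which
\begin{equation}\label{local}
\mathbf f(\sigma,y_2,\dots,y_n,F')=(s,y_2,\dots,y_n),\qquad s=\sigma^e .
\end{equation}
Let $e(D_0)$ be the least of the exponents $e$ that occur.

\begin{lemma}\label{total}
We have $e(D_0)\geq2$ for every component $D_0$ of $D$, and
\begin{equation}\label{orbifold}
(n+1)\rho\leq2-\sum_{D_0}\Big(1-\frac1{e(D_0)}\Big)D_0\cdot\ell\leq2-\frac k2 .
\end{equation}
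In particular, $k\in\{2,3\}$.
\end{lemma}

\begin{proof}
Let $y\in D_0$ be general. If every rational curve through $y$ of anticanonical degree at most $2$ were free, then the evaluation map on pointed stable maps of this degree would be \'etale over $y$. So there is a non-free such curve $\Gamma\colon\P^1\to Y$. The bundle $\Gamma^*T_Y$ has a quotient $\cO(-a)$ with $a\geq1$.

Suppose that $f$ is \'etale at a point over $y$. Then $\psi$ is generically surjective along a component of $\P^1\times_YX$ through this point. Since $\cT(1)$ is globally generated, we get $a\leq\rho\,\xi\cdot\Gamma\leq\rho$. This is absurd, so $e(D_0)\geq2$.

By \eqref{local}, the map $\adj\circ\psi$ vanishes to order $e-1$ along each component of $f^{-1}(D_0)$. Since $f^*D_0\equiv\rho^{-1}(D_0\cdot\ell)H$, the inequality follows from Lemma \ref{Rbound}.
\end{proof}

Let $\ell$ be general. Along $\ell$ the divisor $D$ is smooth, and there is an exact sequence
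\begin{equation}\label{logseq}
0\to\cO(2-k)\to\ell^*T_Y(-\log D)\to\cO^{n-1}\to0 .
\end{equation}
It splits, because $k\leq3$.

Let $B$ be a component of the normalized preimage of $\ell$ in $Y^\natural$, other than the leaf $\ell$ itself. Let $b$ be its degree over $\ell$. The directions of the foliation form a line subbundle $\cF\subset T_Y|_B$. At a general point of $Y$, the $N$ sheets have distinct directions. So $\cF$ maps nontrivially to the trivial normal bundle of $\ell$, and $\deg\cF\leq0$. Put
\[
\cF^{\log}=\cF\cap T_Y(-\log D)|_B,\qquad a=-\deg\cF^{\log}.
\]

\begin{lemma}\label{smalldegree}
We have $a\leq\dfrac{2\rho}{1-2\rho}\,b<b$.
\end{lemma}

\begin{proof}
The second inequality holds because $\rho\leq1/5$ by \eqref{orbifold}. The first is unchanged when $B$ is replaced by a finite cover. So we may assume that $B$ carries a family of pointed stable maps. We may also assume that at each point over $D$, the order $c$ of $s$ on $B$ is divisible by all the exponents $e$.

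Consider the stable limits of members of $\cK$. Their nodes, their contracted components, and the points where they are not immersions sweep out a subset of codimension at least $2$ in $Y$. The curve $\ell$ avoids this subset. Resolving the total space of the family therefore gives a surface $\Sigma\to B$ with a section $E$ such that $E^2=\deg\cF$ and $\xi\cdot E=b$.

Let $x\in B$ lie over $D$. If the divisor of $Y^\natural$ through $x$ is invariant, then $\cF^{\log}=\cF$ at $x$. Otherwise the leaf is transverse to $D$, and $\cF/\cF^{\log}$ has length $c$ at $x$. In that case the curve $\{s=0\}\subset\Sigma$ is smooth at the corresponding point, where it meets $E$ with multiplicity $c$.

Blow up $c$ times to separate the two curves. Near the new $E$, the function $s$ is a unit times the $c$-th power of a parameter on $B$. So the normalization of $\Sigma\times_YX$ is \'etale there. By \eqref{local}, $ds\circ\psi$ vanishes to order $c(1-1/e)\geq c/2$ on each sheet.

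After these blowups, $E^2=-a$ and $\delta=a+b$. The subsheaf $\cE'\subset\cF$ of Proposition \ref{positivity} has colength at least $\frac12\sum c=\frac12(a+\deg\cF)$. Therefore
\[
-\rho(a+b)\leq\deg\cE'\leq\tfrac12(\deg\cF-a)\leq-\tfrac12a .\qedhere
\]
\end{proof}

Now let $\widetilde D$ be a ramification divisor of $Y^\natural\to Y$ over $D_0$, of index $\nu$. Choose rational functions $s,y_2,\dots,y_n$ which are coordinates at a general point of $D_0$. Near a general point of $\widetilde D$, the foliation is generated by a combination $\zeta$ of $s\partial_s,\partial_{y_2},\dots,\partial_{y_n}$. Its coefficients are convergent power series in $s^{1/\nu}$ and the $y_i$. We normalize it so that $\zeta(y_n)=1$, and write
\[
\zeta=\zeta_0+s^\theta\zeta_1+(\text{higher powers of }s).
\]
Here $\theta>0$ and $\zeta_1\neq0$, and the coefficients of $\zeta_0$ and $\zeta_1$ do not involve $s$.

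\begin{lemma}\label{jets}
If $\theta<1$, then $1/e(D_0)\leq2\rho$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a small polydisc in the slice $\{y_n=0\}$ of $Y^\natural$, centered at a general point of $\widetilde D$. It has coordinates $z=s^{1/\nu}$ and $z_i=y_i$ for $2\leq i\leq n-1$. Take the family of pointed stable maps over $\Delta$, and contract the components that do not contain the marked point. We obtain a meromorphic map
\[
g\colon\Delta\times\P^1\dashrightarrow Y .
\]
It is holomorphic and \'etale for $z\neq0$, and it identifies a neighborhood of $\Delta\times\{0\}$ with an open subset of $Y^\natural$. We regard holomorphic functions on $\Delta$ as first integrals of $\zeta$. We write $\tau$ for the coordinate on $\P^1$, and $y=(y_2,\dots,y_n)$.

\textit{Step 1: two first integrals.} The leading term $c(y)s^\mu$ of a first integral is killed by $\zeta_0$. Conversely, every monomial $c(y)s^\mu$ with $\mu\in\frac1\nu\Z_{\geq0}$ which is killed by $\zeta_0$ is the leading term of a first integral.

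The field $\zeta_1$ is not proportional to $\zeta_0$. So one of the first integrals $z_2,\dots,z_{n-1},z^\nu$ has a leading term $u_0=c_0(y)s^\mu$ with $\zeta_1(u_0)\neq0$. Here $\mu\in\{0,1\}$, so $u_0$ is a local holomorphic function on $Y$. Put $\kappa=\mu+\theta$. Then $\kappa<2$ and $\kappa\notin\Z$.

If this first integral has terms with exponent strictly between $\mu$ and $\kappa$, then the lowest of them is killed by $\zeta_0$. We remove it by subtracting another first integral. After finitely many steps we obtain first integrals
\[
u_1=u_0+c_1(y)s^\kappa+\cdots,\qquad u_2=z^{\nu\kappa}=c_2(y)s^\kappa+\cdots .
\]
We have $\zeta_0(c_1s^\kappa)=-s^\theta\zeta_1(u_0)\neq0$ and $\zeta_0(c_2s^\kappa)=0$. Thus $c=c_1/c_2$ is nonconstant along a general leaf in $\widetilde D$.

Along this leaf, $c$ is a rational function of $\tau$. Indeed, $c_0(y)$ is meromorphic on $\{z=0\}\times\P^1$, where it equals $z_i$ or $z^\nu/s$. By the chain rule, so are all its partial derivatives with respect to $y$. Hence all Taylor coefficients of $u_0\circ g$ in $z$ are meromorphic there. Finally, $c$ is the restriction of $(u_1-u_0)/u_2$ to $\{z=0\}$.

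\textit{Step 2: functions of slow growth.} The affine cone over $\cX_U$ consists of the pairs $(x,F')$ with $x\neq0$ and $F'(x)=0$. Its tangent bundle is spanned by vector fields which are homogeneous of degree one in $x$. One can take the generators of the action of $\mathfrak{gl}(V)$ multiplied by linear forms, together with the vertical fields with values
\[
\big(\lambda(x)\lambda'-\lambda'(x)\lambda\big)G\in S_d,\qquad\lambda,\lambda'\in S_1,\quad G\in S_{d-1}.
\]
Let $w$ be a general combination of these fields. Put $e=e(D_0)$ and $i=\lceil e\kappa\rceil\leq2e$. Fix general values of $z_2,\dots,z_{n-1}$, and let $\ell_z$ be the resulting one-parameter family of curves.

For $z\neq0$, the map $g$ is \'etale along the whole of $\ell_z$. So we can pull back $u_1$ and $u_2$ by $\mathbf f$ and differentiate them $i$ times along $w$. The results $w^iu_1$ and $w^iu_2$ are holomorphic functions, homogeneous of degree $i$, on the cone over $\ell_z\times_YX$.

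Let $A$ be the ample generator of $\Pic Y$, with $f^*A=\cO(m)$. Then $A\cdot\ell=m\rho$. The line bundle $g^*A$ extends to $\Delta\times\P^1$, and has a section which vanishes only along $\tau=\infty$. Its pullback is a function of degree $m$ on the cone, and we restrict to the locus where this function equals $1$. This locus is a finite cover of the $\tau$-line, on which $|x|$ grows like $|\tau|^\rho$.

It follows that $w^iu_1$ and $w^iu_2$ belong to the vector space $\mathcal P$ of algebraic functions which are integral over $\C[\tau]$ and all of whose branches are $O(|\tau|^{i\rho})$. Their characteristic polynomials have a fixed degree, and the $l$-th coefficient is a polynomial in $\tau$ of degree at most $li\rho$.

Suppose that, after multiplication by a power of $z$, all branches converge for $\tau$ in a small disc as $z\to0$ along a ray. Then the coefficients converge, and the limits again belong to $\mathcal P$.

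\textit{Step 3: the limits.} Consider a sheet of the form \eqref{local}, with exponent $e'\geq e$. On it, both functions are $O(\max\{1,|s|^{\kappa-i/e'}\})$. So all branches converge after multiplication by $z^{\nu(i/e-\kappa)}$.

Now take a sheet with exponent $e$. If $e\kappa\notin\Z$, then the dominant terms of $w^iu_1$ and $w^iu_2$ are $c_1$ and $c_2$ times the same nonzero multiple of $(w\sigma)^i\sigma^{e\kappa-i}$. The two limits thus have ratio $c$.

If $e\kappa=i$, then $s^\kappa=\varepsilon\sigma^i$ on this sheet, for a root of unity $\varepsilon$. The limits are
\[
w^iu_0+\varepsilon\,i!\,(w\sigma)^ic_1\qquad\text{and}\qquad\varepsilon\,i!\,(w\sigma)^ic_2 .
\]
Since $\kappa\notin\Z$, two of the $e$ sheets which come together along $\{\sigma=0\}$ have different values of $\varepsilon$. The differences of the limits on these two sheets lie in $\mathcal P$ and have ratio $c$.

In both cases, the nonconstant rational function $c$ is a ratio of two elements of $\mathcal P$. Taking norms to $\C(\tau)$ gives $1\leq\deg c\leq i\rho\leq2e\rho$.
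\end{proof}

\begin{proposition}\label{pzero}
The case $p=0$ does not occur.
\end{proposition}

\begin{proof}
Since $\ell$ meets $D$, some component $B$ has $b\geq2$.

Suppose that $k=3$. By \eqref{logseq}, we have $\ell^*T_Y(-\log D)=\cO(-1)\oplus\cO^{n-1}$, where $\cO(-1)$ is tangent to $\ell$. By Lemma \ref{smalldegree}, $\deg\cF^{\log}>-b$. So $\cF^{\log}$ lies in $\cO^{n-1}$, for every $B$.

Thus at a general point of $Y$, each of the $N$ directions lies outside a hyperplane containing all the others. Hence $N\leq n$ and $b\leq n-1$. By \eqref{orbifold}, we have $\rho\leq1/(2n+2)$, and Lemma \ref{smalldegree} gives $a\leq b/n<1$. So $\cF^{\log}$ is a constant subbundle of $\cO^{n-1}$. Distinct sheets have distinct directions, so $b=1$ for every $B$. This is a contradiction.

Suppose that $k=2$, and take $B$ with $b\geq2$. The cover $B\to\ell$ is totally ramified over both points of $\ell\cap D$. The bundle $\ell^*T_Y(-\log D)$ is trivial, so $\cF^{\log}$ defines a nonconstant map $B\to\P^{n-1}$ of degree $a<b$. At either ramification point, this map has local multiplicity less than $b$. So $\theta<1$ for the corresponding ramification divisors.

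Lemma \ref{jets} and \eqref{orbifold} now give $(n+1)\rho\leq4\rho$. This contradicts $n\geq4$.
\end{proof}

We can now collect the results. Let $f\colon X\to Y$ be a smooth image of a very general hypersurface, with $Y\not\cong\P^n$. Then:
\begin{itemize}
\item $Y$ is a rigid Fano manifold with the rational cohomology of $\P^n$, and $j\geq n+1$ (Proposition \ref{rigid} and Lemmas \ref{Rbound} and \ref{cohomology});
\item $n\geq4$ (Corollary \ref{three});
\item $p+2<j<2(p+2)\leq2n$ (Propositions \ref{ppositive} and \ref{pzero});
\item $d\leq n+1$, because $t\leq n-1$ (Corollary \ref{numerics}).
\end{itemize}

This proves parts (a) and (b) of Theorem \ref{main}. If $Y$ is covered by lines, then $p+2$ is the index of $Y$, which divides $j$. This contradicts the third item and proves (c). Part (d) follows from
\[
\deg f=\frac{dj^n}{(-K_Y)^n}\leq(n+1)(2n-1)^n .
\]

For $n\geq4$ and $3\leq d\leq n+1$, one possibility is left open. The image $Y$ could be a Fano manifold of Picard rank $1$ on which every free rational curve has anticanonical degree greater than $(n+1)/2$, but which is not covered by lines. We know no such manifold. If none exists, then part (a) holds in every degree.

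\end{document}
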